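# Lagrangian mean curvature flow with boundary as a scalar Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Evans, Lambert and Wood on existence, uniqueness and continuation of Lagrangian mean curvature flow with boundary. In a suitable moving Weinstein neighbourhood, their mixed Dirichlet–Neumann system becomes one parabolic equation for one function, with zero boundary values. One integration by parts excludes non-Lagrangian solutions.

## 1. The theorem

Let $\mathcal Y$ be a Calabi–Yau manifold of complex dimension $n$, with Kähler form $\bar\omega=\langle J\cdot,\cdot\rangle$ and a parallel $(n,0)$-form $\Omega$ of modulus one on unitary frames. For an immersion $F$ of an oriented $n$-manifold, let $A$ be the second fundamental form and $H$ the mean curvature, and write $F^*\Omega=z\,\mathrm{vol}$. Where $z\ne0$, put $\theta=\arg z\in\mathbb R/2\pi\mathbb Z$. If $F$ is Lagrangian, then $|z|=1$, $\theta$ is the Lagrangian angle, and
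$$\bar\omega(H,dF\,\cdot)=-d\theta. \tag{1}$$

Let $\sigma_t:\Sigma\to\mathcal Y$, $0\le t<T_\Sigma$, be a smooth oriented Lagrangian mean curvature flow without boundary. Its quantities carry tildes, so $\partial_t\sigma=\tilde H$. Fix $\alpha\in(-\frac\pi2,\frac\pi2)$ and put
$$\vartheta=\tilde\theta-\alpha-\tfrac\pi2 .$$
Let $L$ be a compact oriented $n$-manifold with boundary. Let $F_0:L\to\mathcal Y$ be a smooth Lagrangian immersion with $F_0=\sigma_0\circ f_0$ and $\theta_0=\vartheta_0\circ f_0$ on $\partial L$, where $f_0:\partial L\to\Sigma$ is smooth.

A *solution* consists of immersions $F_t:L\to\mathcal Y$, **not assumed Lagrangian**, and maps $f_t:\partial L\to\Sigma$, starting from $F_0$ and $f_0$. We require that $f,F,\partial_tF,DF,D^2F$ be continuous and that
$$(\partial_tF)^\perp=H\ \text{ on }L,\qquad F_t=\sigma_t\circ f_t,\quad \operatorname{Im}\big(e^{-i\vartheta_t\circ f_t}z\big)=0\ \text{ on }\partial L. \tag{2}$$

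Let $\mu$ be the outward unit normal of $\partial L$ in $L$, and $\nu$ a unit normal of $\partial L$ in $\Sigma$. Then $z=\pm e^{i\tilde\theta}(\langle\nu,\mu\rangle+i\langle J\nu,\mu\rangle)$. So the last condition in (2) is the condition $\cos\alpha\langle\nu,\mu\rangle=\sin\alpha\langle J\nu,\mu\rangle$ of [ELW]. As long as $z\neq0$, continuity in time turns it into $\theta=\vartheta\circ f$, that is, $e^{i(\tilde\theta-\theta)}=ie^{i\alpha}$. For Lagrangian $F_t$ it gives
$$T\Sigma=T\partial L\oplus\mathbb R\,J_\alpha\mu,\qquad J_\alpha:=J-\tan\alpha . \tag{3}$$

Following [ELW], let $\operatorname{inj}(t)$ be half the infimum of the lengths of geodesics, in the metric induced by $F_t$, that leave $\partial L$ orthogonally and end on $\partial L$.

**Theorem.**

1. There is a Lagrangian solution on a maximal interval $[0,T)$, $0<T\le T_\Sigma$. It is smooth for $t>0$, and of class $C^{2+\gamma,1+\gamma/2}$ up to $t=0$ for any given $\gamma\in(0,1)$.
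2. Every solution is a reparametrisation of a restriction of this one. In particular, every solution is Lagrangian.
3. If $T<\infty$, then at least one of the following holds:

$$\text{(a) }\limsup_{t\to T}\,\sup_\Sigma|\tilde A|=\infty,\qquad \text{(b) }\limsup_{t\to T}\,\sup_L|A|=\infty,\qquad \text{(c) }\lim_{t\to T}\operatorname{inj}(t)=0 .$$

Part 3 uses two conventions implicit in [ELW]. First, $\mathcal Y$ and $\Sigma_t$ are complete. Second, $\Sigma_t$ is not stopped early: if $T_\Sigma<\infty$, its curvature is unbounded as $t\to T_\Sigma$. Without these, one could end the flow by deleting a point or truncating time.

In [ELW] the three alternatives are written with arrows. The proof there assumes uniform control of all three quantities and extends the flow, so it yields an alternative along a sequence of times. We read (a) and (b) in that sense and claim no more for them. For (c) we obtain a true limit.

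## 2. Previous work and what is new

For closed Lagrangians, preservation of the Lagrangian condition is due to Smoczyk [Sm]. The theorem above is Theorem 1 of Evans–Lambert–Wood [ELW], and theirs is the only proof I know. They develop linear theory for parabolic systems on the normal bundle with mixed boundary conditions, and solve (2) by a Newton iteration. They then apply the maximum principle to $|F^*\bar\omega|^2$. This needs a long computation of its normal derivative and a barrier built from the evolving distance to the boundary.

Two observations replace these steps.

* **Both boundary conditions reduce to $u=0$.** Move a Weinstein neighbourhood by a Hamiltonian that extends $\vartheta$, and write the flow as the graph of $du$. Vanishing of the tangential derivatives of $u$ on $\partial L$ keeps the boundary on $\Sigma_t$. Vanishing of $\partial_tu$ there is the angle condition. No theory of parabolic systems is needed.
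* **The boundary conditions cancel the boundary term in an energy identity.** We have $\partial_tF^*\bar\omega=d\beta$ for a natural 1-form $\beta$ whose pullback to $\partial L$ is zero. No normal derivative is computed and no barrier is used.

The scalar equation also gives part 3, because a curvature bound is a bound on $D^3u$.

Several ingredients are known. Potentials are standard for the flow without boundary; see [B]. Weinstein neighbourhoods adapted to a fixed Lagrangian boundary condition are due to Solomon–Yuval [SY], who use them to reduce the deformation of special Lagrangian cylinders to an elliptic Dirichlet problem. The complement $J_\alpha TL$ appears in Pidaparthy [P]. Identity (4) is a form of identities in [Sm, LP], and $L^2$ estimates for $F^*\bar\omega$ without boundary appear in [CJL]. The use of the inverse function theorem in §6 follows Hamilton [H]. We prove all that we need from these sources.

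## 3. Analytic tools

Write $\mathcal H^{k+\gamma}=C^{k+\gamma,(k+\gamma)/2}$ for the parabolic Hölder spaces. Let $\mathcal L=\partial_t-a^{ij}\partial_{ij}-b^i\partial_i$ be a uniformly parabolic scalar operator. Besides the weak maximum principle, we use three textbook facts.

**(S1)** Suppose $\mathcal L$ has smooth coefficients on $L\times[0,\tau]$. Then it is an isomorphism from
$$X=\{u\in\mathcal H^{3+\gamma}:u=0\text{ on }(L\times\{0\})\cup(\partial L\times[0,\tau])\}$$
onto $Y=\{w\in\mathcal H^{1+\gamma}:w=0\text{ on }\partial L\times\{0\}\}$. This is [LSU, Theorem IV.5.2], whose proof by localisation applies on compact manifolds.

**(S2)** Let $O$ be relatively open in $\{x_n\ge0\}$. Suppose $v\in\mathcal H^{2+\gamma}(O\times(a,b])$ vanishes on $\{x_n=0\}$, and that $\mathcal Lv$ and the coefficients of $\mathcal L$ are bounded in $\mathcal H^{k+\gamma}$. Then on compact subsets of $O\times(a,b]$ the $\mathcal H^{k+2+\gamma}$ norm of $v$ is at most $C(\|\mathcal Lv\|_{k+\gamma}+\sup|v|)$ [LSU, §§IV.5, IV.10].

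**(G)** (Gaffney's inequality.) On a compact Riemannian manifold with boundary, a closed $C^1$ form $\omega$ with zero pullback to the boundary satisfies $\|\nabla\omega\|_{L^2}\le C(\|d^*\omega\|_{L^2}+\|\omega\|_{L^2})$ [Sch, §2.1].

**Lemma 1.** Let $\Theta(x,t,\xi,q)$ be smooth, with $(\partial\Theta/\partial q_{ij})$ positive definite. Suppose $u\in\mathcal H^{2+\gamma}(O\times(a,b])$ solves $\partial_tu=\Theta(x,t,Du,D^2u)$ and vanishes on $\{x_n=0\}$. Then $u$ is smooth on $O\times(a,b]$.

*Proof.* Suppose $u\in\mathcal H^{k+2+\gamma}$ locally. Its difference quotients in $x_1,\dots,x_{n-1}$, and backwards in $t$, vanish on $\{x_n=0\}$. They solve linear equations with data bounded in $\mathcal H^{k+\gamma}$. By (S2), $\partial_tu$ and $\partial_iu$ for $i<n$ lie in $\mathcal H^{k+2+\gamma}$ locally. Solving the equation for $\partial_{nn}u$ gives $\partial_{nn}u\in\mathcal H^{k+1+\gamma}$. Hence $u\in\mathcal H^{k+3+\gamma}$ locally, and we iterate. ∎

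## 4. The Lagrangian condition

**Lemma 2.** Every solution is Lagrangian for a short time.

*Proof.* Work on a short closed time interval on which $|z|\ge\frac12$. Put
$$\omega=F_t^*\bar\omega,\qquad \beta=\bar\omega(\partial_tF,dF\,\cdot)+d\theta .$$

*Both forms pull back to zero on $\partial L$.* For $\omega$ this holds because $\Sigma_t$ is Lagrangian. For $\beta$, note that $\partial_tF-\tilde H$ is tangent to $\Sigma_t$ along $\partial L$. By (1) applied to $\Sigma_t$, the pullback of $\beta$ is $d(\theta-\tilde\theta\circ f)=0$.

*An interior identity.* Let $e_i$ be an orthonormal tangent frame. Since $z\ne0$, it is a complex basis of $T\mathcal Y$. So $A(e_i,e_j)=\sum_k(a_{ij}^k+b_{ij}^kJ)e_k$ with bounded real coefficients. Since $\Omega$ and $\bar\omega$ are parallel,
$$e_j(z)=z\sum_i\big(a^i_{ij}+\sqrt{-1}\,b^i_{ij}\big),$$
$$\sum_i(\nabla_{e_i}\omega)(e_i,e_j)=\bar\omega(H,e_j)+\sum_i b^i_{ij}+\sum_{i,k}a^k_{ij}\,\omega(e_i,e_k).$$
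The first formula gives $d\theta(e_j)=\sum_ib_{ij}^i$. Also $\partial_tF-H$ is tangent and bounded. Therefore, with $g_t$ the induced metric,
$$\beta=-d^*_{g_t}\omega+O(|\omega|). \tag{4}$$

*The energy estimate.* From now on $\nabla$, $d^*$ and the $L^2$ product refer to the fixed metric $g_0$. For a $C^1$ two-form $\phi$, Cartan's formula $\partial_t\omega=d\beta$ and Stokes' theorem give
$$(\omega_t-\omega_s,\phi)=\int_s^t\Big[(\beta,d^*\phi)+\int_{\partial L}\beta\wedge*\phi\Big]dt'.$$
This identity involves only first derivatives of $F$ and $\theta$, so it holds at our regularity by approximation. The boundary integral vanishes. Take $\phi=\omega_t+\omega_s$, divide by $t-s$ and let $s\to t$. Using (4), we get
$$\tfrac12\tfrac d{dt}\|\omega\|^2=(\beta,d^*\omega)\le-\|d^*\omega\|^2+C\big(\|g_t-g_0\|_\infty\|\nabla\omega\|+\|\omega\|\big)\|d^*\omega\| .$$
By (G), the right side is at most $C\|\omega\|^2$ for small $t$. Since $\omega$ vanishes initially, it vanishes for small $t$. ∎

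## 5. The scalar equation

Let $B$ be an oriented $n$-manifold with boundary, contained in an $n$-manifold $B'$ without boundary. It will be $L$, a half-space, or $\mathbb R^n$. Let $\pi:T^*B'\to B'$ be the projection and $\omega_{\rm can}=\sum dx_i\wedge d\xi_i$. Let $N$ be the conormal bundle of $\partial B$. In boundary coordinates,
$$N=\{x_n=0,\ \xi_1=\dots=\xi_{n-1}=0\}.$$

An *adapted chart* on a fibrewise convex open set $U\subset T^*B'$ consists of smooth families of maps
$$\Phi_t:U\to\mathcal Y,\qquad h_t:U\to\mathbb R/2\pi\mathbb Z,\qquad j_t:N\cap U\to\Sigma$$
such that
$$\Phi_t^*\bar\omega=\omega_{\rm can},\qquad \bar\omega(\partial_t\Phi,d\Phi\,\cdot)=-dh_t, \tag{5}$$
$$\Phi_t=\sigma_t\circ j_t\quad\text{and}\quad h_t=\vartheta_t\circ j_t\quad\text{on }N\cap U. \tag{6}$$
In particular, $\Phi_t$ and $j_t$ are local diffeomorphisms.

For $(x,\xi)\in U$ and a symmetric matrix $q$, the vectors $E_i=d\Phi_t(\partial_{x_i}+\sum_kq_{ik}\partial_{\xi_k})$ span a Lagrangian plane. In oriented coordinates, put
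$$\Theta(x,t,\xi,q)=\arg\Omega(E_1,\dots,E_n)-h_t(x,\xi).$$
In each application we will fix a real-valued lift of $\Theta$. For a closed 1-form $\eta$, the function $\Theta[\eta]=\Theta(x,t,\eta,D\eta)$ is the angle of $\Phi_t\circ\eta$ minus $h_t\circ\eta$. It is therefore independent of coordinates.

The operator is elliptic. Indeed, let $g_{ij}=\langle E_i,E_j\rangle$. By (5), $\bar\omega(E_j,d\Phi\,\partial_{\xi_k})=\delta_{jk}$, so $d\Phi\,\partial_{\xi_k}=\sum_lg^{kl}JE_l$ modulo the real span of the $E_i$. Differentiating $\Omega(E_1,\dots,E_n)$ now gives $\partial\Theta/\partial q_{ij}=g^{ij}$.

**Lemma 3.** Let $\eta_t$ be closed 1-forms with graphs in $U$, with the regularity required of a solution. Suppose $\eta_{t_0}=du_0$, where $u_0$ and $\Theta[du_0]$ vanish on $\partial B$. The following are equivalent:

* $\eta_t(\partial B)\subset N$, and $F_t=\Phi_t\circ\eta_t$, $f_t=j_t\circ\eta_t$ satisfy (2);
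* $\eta=du$, where $u(\cdot,t_0)=u_0$ and

$$\partial_tu=\Theta[du],\qquad u=0\ \text{ on }\partial B. \tag{7}$$

*Proof.* By (5), $\bar\omega(\partial_tF,dF\,\cdot)=-\partial_t\eta-d(h\circ\eta)$. Since $F_t$ is Lagrangian, (1) shows that $(\partial_tF)^\perp=H$ is equivalent to
$$\partial_t\eta=d\,\Theta[\eta]. \tag{8}$$
When $\eta_t(\partial B)\subset N$, (6) shows that the angle condition means $\Theta[\eta]\in\pi\mathbb Z$ on $\partial B$. By continuity in time, this means $\Theta[\eta]=0$ there.

Given the first statement, put $u=u_0+\int_{t_0}^t\Theta[\eta]\,dt'$. Then $du=\eta$ by (8), and (7) holds. Conversely, (7) implies (8). The condition $u|_{\partial B}=0$ gives both $du(\partial B)\subset N$ and $\Theta[du]=\partial_tu=0$ on $\partial B$. ∎

**Lemma 4.**

(i) For $t$ near $0$ there is an adapted chart with $B=L$ and $U\supset L$, such that $\Phi_0=F_0$ and $h_0=\theta_0$ on $L$, and $j_0=f_0$ on $\partial L$. If the data are given at a positive time, the chart exists on both sides of that time.

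(ii) Let $p\in\Sigma$ and $0<t_0<T_\Sigma$. For $t$ near $t_0$ there is an adapted chart with $B=\{x_n\ge0\}$, $U$ a ball about $0$, $\Phi_t$ injective, and $j_{t_0}(0)=p$.

*Proof.* We begin with (i), shrinking neighbourhoods as needed. Obtain $B'$ by attaching a collar to $L$. Near $\partial L$ use coordinates $(y,r)$, where $y\in\partial L$ and $r$ is the distance to $\partial L$ on $L$. Let $\rho$ be the fibre coordinate dual to $r$, so that $(y,\rho)$ are coordinates on $N$. Let $\chi(r)$ be a cutoff supported in the collar and equal to $1$ near $r=0$.

*The chart at time zero.* Put $b(\xi)=J_\alpha\,dF_0(\xi^\sharp)$. Then $(v,\xi)\mapsto dF_0(v)+b(\xi)$ is a linear symplectic isomorphism at each point of $L$. By (3), $b(dr)$ is tangent to $\Sigma$ along $\partial L$. So we may define $j(y,\rho)=\exp^\Sigma_{f_0(y)}(\rho\,b(dr))$.

Embed $\mathcal Y$ smoothly in a Euclidean space, with tubular retraction $\Pi$. Extend $F_0$ and $b$ smoothly over $B'$, and set
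$$\Psi(x,\xi)=\Pi\big(F_0(x)+b(\xi)+\chi(r)R(y,\rho)\big),$$
where $R(y,\rho)=\sigma_0(j(y,\rho))-F_0(y)-\rho\,b_y(dr)=O(\rho^2)$. Then $\Psi=\sigma_0\circ j$ on $N$. The closed form $\kappa=\Psi^*\bar\omega-\omega_{\rm can}$ vanishes at all points of $L$ and pulls back to zero on $N$.

The homotopy formula for fibrewise scaling gives $\kappa=d\lambda_1+\pi^*(\kappa|_{B'})$. Here $\lambda_1$ vanishes at points of $L$, and it pulls back to zero on $N$ because $N$ is invariant under scaling. The closed form $\kappa|_{B'}$ vanishes on $L$. Integrating it in $r$ gives a primitive $\lambda_2$ that vanishes on $L$.

Put $\lambda=\lambda_1+\pi^*\lambda_2$, and define Moser's vector field by $(\omega_{\rm can}+s\kappa)(W_s,\cdot)=-\lambda$ for $0\le s\le1$. It vanishes on $L$. It is tangent to $N$, since $N$ is Lagrangian for each of these forms and $\lambda$ pulls back to zero on $N$. Compose $\Psi$ and $j$ with its time-one flow, keeping the name $j$. We obtain a symplectic map $\Phi$ near $L$ with $\Phi|_L=F_0$ and $\Phi|_N=\sigma_0\circ j$.

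*Moving the chart.* For small $t$, lift $\sigma_t\circ j$ through the local diffeomorphism $\Phi$. This gives Lagrangian embeddings $S_t$ of a neighbourhood of $\partial L$ in $N$, with $S_0$ the inclusion. The functions $(y,\rho)$ are still coordinates on the image of $S_t$, and $\chi=1$ there. Extend $\theta_0$ over $B'$. There is then a unique small real function $m_t(y,\rho)$ such that
$$\hat h_t=\theta_0(x)+\chi(r)\,m_t(y,\rho)\qquad\text{satisfies}\qquad \hat h_t\circ S_t=\vartheta_t\circ j .$$
The initial angle condition says that $m_0(y,0)=0$, so $\hat h_0=\theta_0$ on $L$.

Define $V_t$ by $\omega_{\rm can}(V_t,\cdot)=-d\hat h_t$, and let $\psi_t$ be its flow. By (1) applied to $\Sigma_t$,
$$\omega_{\rm can}(V_t-\partial_tS,\,dS\,\cdot)=-d(\vartheta_t\circ j)+d(\tilde\theta_t\circ j)=0 .$$
Thus $V_t-\partial_tS$ is tangent to the Lagrangian image of $S_t$, and $\psi_t$ carries $N$ into that image. The required chart is
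$$\Phi_t=\Phi\circ\psi_t,\qquad h_t=\hat h_t\circ\psi_t,\qquad j_t=j\circ S_t^{-1}\circ\psi_t .$$
This construction works in both time directions.

For (ii), start from a Darboux chart in which the sheet of $\Sigma_{t_0}$ through $p$ is $N$. Move it in the same way, with $\theta_0$ replaced by the constant $\vartheta_{t_0}(p)$. ∎

## 6. Existence and uniqueness

Use the chart of Lemma 4(i). Over $L$, the domain of $\Theta$ deformation retracts onto $\{t=0,\ \xi=0,\ q=0\}$, where $\Theta=0$. So $\Theta$ has a real lift vanishing on that set. No assumption on the Maslov class is needed.

**Existence.** The map $\mathcal P(u)=\partial_tu-\Theta[du]$ is $C^1$ from a neighbourhood of $0$ in $X$ to $Y$. By (S1), its derivative at $0$ is invertible. Hence its image contains a neighbourhood of $w=\mathcal P(0)$.

The function $w$ is smooth and vanishes at $t=0$. Let $\zeta$ be a compactly supported cutoff equal to $1$ on $[0,1]$. Then $\zeta(t/\varepsilon)w$ and its space derivatives are $O(\varepsilon)$, with bounded time derivatives. Therefore
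$$\|\zeta(t/\varepsilon)w\|_{1+\gamma}=O(\varepsilon^{(1-\gamma)/2}).$$
For small $\varepsilon$ we can thus solve $\mathcal P(u)=(1-\zeta(t/\varepsilon))w$. This $u$ solves (7) on $[0,\varepsilon]$, and it is smooth for $0<t\le\varepsilon$ by Lemma 1. By Lemma 3, $F_t=\Phi_t\circ du$ is a Lagrangian solution of class $\mathcal H^{2+\gamma}$.

**Uniqueness.** Let $F$ be any solution. For small $t$ we can write $F_t=\Phi_t\circ\hat F_t$, with $\hat F_t$ close in $C^1$ to the zero section. Likewise $f_t$ lifts through $j_t$ to a map into $N$, and by (6) this lift is $\hat F_t|_{\partial L}$. So $\pi\circ\hat F_t$ is $C^1$-close to the identity and preserves $\partial L$. It is therefore a diffeomorphism of $L$.

After reparametrising, we have $F_t=\Phi_t\circ\eta_t$ with $\eta_0=0$ and $\eta_t(\partial L)\subset N$. By Lemma 2, $\eta_t$ is closed. By Lemma 3, $\eta=du$, where $u$ solves (7) with $u_0=0$. The difference of two such potentials solves a linear parabolic equation with bounded coefficients and zero initial and boundary values. It vanishes by the maximum principle.

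This proves uniqueness for a short time. Now let $F$ be a Lagrangian solution that is smooth for $t>0$, and let $F'$ be any solution. Suppose $F'_t=F_t\circ\varphi_t$ on $[0,t_1)$ and both solutions exist at $t_1$. Both are $C^1$ families of immersions, so $\varphi_t^{\pm1}$ are uniformly Lipschitz in space and time. The relation therefore extends to $t_1$, and the short-time result carries it past $t_1$.

Finally, smooth solutions on overlapping intervals that differ by a reparametrisation $\varphi_t$ can be glued, after freezing $\varphi_t$ with a cutoff in time. This gives the maximal solution and proves parts 1 and 2. ∎

## 7. Continuation

Suppose $T<\infty$ and (a), (b), (c) all fail. Then $T<T_\Sigma$, and $|A|+|\tilde A|\le C$ for $t$ near $T$. There are also $\delta>0$ and times $t_0$ arbitrarily close to $T$ with $\operatorname{inj}(t_0)>\delta$.

We will cover the flow by graphs that last until time $T$, and apply Lemma 1 to their potentials. We first choose a small length $\ell<\delta/4$, and then such a time $t_0$ with $T-t_0$ small in terms of $\ell$. Constants $C$ depend on neither choice.

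**Step 1: bounded speed.** On $\partial L$ we have $\partial_tF=H+v\mu$ modulo $T\partial L$, for some function $v$, and $\partial_tF-\tilde H\in T\Sigma$. By (3), $|v|\cos\alpha\le|H|+|\tilde H|$.

Extend $v\mu$ to a smooth bounded tangent field on $L$. It differs from the tangential part of $\partial_tF$ by a field tangent to $\partial L$. Reparametrising by the flow of this difference, we may assume
$$|\partial_tF|+|\partial_tf|\le C. \tag{9}$$
The metrics of $\Sigma_t$ are uniformly equivalent because $\tilde A$ is bounded. By completeness, $F$ and $f$ stay in compact sets.

**Step 2: uniform charts.** Cover these compact sets by the images of the half-size balls of finitely many adapted charts, defined for $t$ near $T$. For $\Sigma$ use Lemma 4(ii). For $\mathcal Y$ use fixed Darboux charts, with $B=\mathbb R^n$ and $h=0$.

Given $p\in L$, take a chart of the first kind around $f_{t_0}(p)$ if $p\in\partial L$, and of the second kind around $F_{t_0}(p)$ otherwise. Choose an orthonormal tangent frame $e_i$ at $(p,t_0)$, with $e_n=-\mu$ in the boundary case. Precompose the chart with an affine map so that $\Phi_{t_0}(0)=F_{t_0}(p)$ and, at $0$,
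$$d\Phi_{t_0}(\partial_{x_i})=e_i,\qquad d\Phi_{t_0}(\partial_{\xi_i})=J_\alpha e_i .$$
Orient $B$ to match $L$. The affine map is symplectic with bounded linear part, and in the boundary case it preserves $N$ by (3). So the new charts are adapted, are defined on a ball of fixed size, and have uniformly bounded derivatives.

Say that $F_t$ *is a graph over* a compact convex set $K\subset B$ if there are a smooth map $\iota_t:K\to L$ and a 1-form $\eta_t$ with
$$F_t\circ\iota_t=\Phi_t\circ\eta_t,\qquad |D\eta_t|\le1,\qquad \iota_t^{-1}(\partial L)=K\cap\partial B,$$
and with $\eta_t\in N$ and $f_t\circ\iota_t=j_t\circ\eta_t$ on $K\cap\partial B$. Then $\eta_t$ is closed. Since $\partial_i\partial_j\eta_k=\bar\omega(E_k,A_{ij})+O(1)$, we have
$$|D^2\eta_t|\le C. \tag{10}$$

The map $\iota_t$ is a right inverse of $P_t=\pi\circ\Phi_t^{-1}\circ F_t$, and the slope bound controls $(dP_t)^{-1}$. By the inverse function theorem and compactness of $L$, a graph can be continued, as $K$ grows or $t$ increases, until one of three things happens:

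* it leaves the chart;
* $|D\eta|$ reaches $1$;
* a point of $K\setminus\partial B$ is mapped to $\partial L$.

**Step 3: graphs at time $t_0$.** For $p\in\partial L$ consider the spherical caps
$$K_s=\{x_n\ge0,\ |x-o_s|\le2s\},\qquad o_s=(0,\dots,0,-s).$$
Note that $K_s=sK_1$, and that $K_s$ contains the half-ball of radius $s$ about $0$. For very small $s$ there is a graph over $K_s$ with $\iota(0)=p$. We continue it up to $s=4\ell$. Since $\eta$ and $D\eta$ vanish at $0$, (10) gives $|D\eta|\le Cs$ and $|\eta|\le Cs^2$. For small $\ell$ this excludes the first two events and gives $|D\eta|\le\frac12$.

Suppose the third event first occurs at $x\in K_s$. Then $x$ lies on the spherical face, and $P_{t_0}(\partial L)$ is tangent to the sphere at $x$. The induced metric on $K_s$ is $\delta_{ij}+O(s)$, with bounded Christoffel symbols. So the inward unit-speed normal geodesic $c$ from $x$ heads for $o_s$, with an error $O(s)$ in its velocity. While it stays in $K_s$,
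$$|c(\tau)-o_s|\le2s-\tau+Cs\tau\qquad(0\le\tau\le2s).$$
Hence it cannot leave through the sphere. Since $o_s$ has distance $s$ from $K_s$, it must reach the flat face before $\tau=2s$. This gives $\operatorname{inj}(t_0)\le s<\delta$, a contradiction. So $F_{t_0}$ is a graph over $4K$, where $K=K_\ell$.

For $p$ at distance at least $\ell/2$ from $\partial L$, let $K$ be the closed ball of radius $\ell/20$ about $0$. Again we get a graph over $4K$ with $|D\eta|\le\frac12$, since it is too small to reach $\partial L$. The boundary patches $\iota_{t_0}(K_\ell)$ contain all points at distance less than $\ell/2$ from $\partial L$. Thus finitely many patches $\iota^a_{t_0}(K^a)$ of the two kinds cover $L$.

**Step 4: the graphs over $3K$ last until $T$.** While the graph over $3K$ exists, (8) and (10) give $|\partial_t\eta|\le C$. Interpolating with (10) gives
$$|D\eta_t-D\eta_{t'}|\le C_\ell\,|t-t'|^{1/2}. \tag{11}$$
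For $T-t_0$ small, these bounds exclude the first two events.

By (9), $|P_t-P_{t_0}|\le C(T-t_0)$ on $\iota_{t_0}(4K)$, so $\iota_t(3K)$ stays inside $\iota_{t_0}(4K)$. By (9) again, $f_t$ keeps $\partial L\cap\iota_{t_0}(4K)$ in the image of $j_t$, so $P_t$ maps this set into $\partial B$. This excludes the third event.

**Step 5: a smooth limit.** On the convex set $3K$ write $\eta_{t_0}=du_0$ with $u_0(0)=0$. In the boundary case $u_0$ vanishes on the flat face, and we choose the lift of $\Theta$ for which $\Theta[du_0]$ vanishes there too. Lemma 3 gives a potential $u$ solving (7). By (10), (11) and the equation, $u$ is bounded in $\mathcal H^{2+\gamma}(3K\times[t_0,T))$, so it extends to $t=T$. By Lemma 1, it is smooth up to and including $t=T$, away from the spherical face of $3K$.

It remains to assemble the graphs into one parametrisation. The maps $(x,t)\mapsto(\iota^a_t(x),t)$ are coordinate charts on $L\times[t_0,T)$. Let $Z_a$ be the field $\partial_t$ of chart $a$. It is tangent to $\partial L\times[t_0,T)$, and $|dF(Z_a)|\le C$. Choose cutoffs $\chi_a(x)\geq0$ that are positive on $2K^a$ and vanish near the spherical face of $3K^a$. Put
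$$Z=\frac{\sum_a\chi_aZ_a}{\sum_a\chi_a}.$$
Then $|dF(Z)|\le C$. For $T-t_0$ small, a trajectory starting in $K^a$ at time $t_0$ therefore stays in $2K^a$. So the flow $\varphi_t:L\to L$ of $Z$ is defined for all $t\in[t_0,T)$. It is an isotopy of embeddings that preserves $\partial L$ and starts at the identity, so it consists of diffeomorphisms.

The transition maps are $\pi\circ(\Phi^b_t)^{-1}\circ\Phi^a_t\circ\eta^a_t$. On the supports of the cutoffs they have bounded derivatives of every order. Hence, in chart $a$, the field $Z$ extends smoothly to $2K^a\times[t_0,T]$. It follows that $F_t\circ\varphi_t$ extends smoothly to $t=T$ as a family of immersions, and $f_t\circ\varphi_t$ extends with it. By continuity, the limit is Lagrangian and satisfies the boundary conditions.

**Step 6: restart.** Apply Lemma 4(i) to this limit at time $T$. As in §6, for $t\le T$ near $T$ the flow is a reparametrisation of $\Phi_t\circ du$, where $u$ solves (7) and $u(\cdot,T)=0$. The existence proof continues $u$ to $[T,T+\varepsilon]$. Since $\partial_tu=\Theta[du]$ on both sides of $T$, the combined function lies in $\mathcal H^{2+\gamma}$. By Lemma 1 it is smooth across $T$. This contradicts the maximality of $T$ and proves part 3. ∎
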